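\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}

\def\CC{\mathbb{C}} \def\RR{\mathbb{R}} \def\QQ{\mathbb{Q}}
\def\HH{\mathbb{H}} \def\TT{\mathbb{T}} \def\bG{\mathbf{G}}
\def\L{\Lambda} \def\G{\Gamma} \def\D{\Delta}
\def\a{\alpha} \def\b{\beta} \def\w{\omega}
\DeclareMathOperator{\Isom}{Isom} \DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\GL}{GL} \DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO} \DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp} \DeclareMathOperator{\Spin}{Spin}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{Virtual betti numbers of finite volume locally symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in each degree, either all the real cohomology of an arithmetic locally symmetric manifold comes from invariant forms, or the virtual betti number is infinite. The manifold need not be compact, and the Lie group need not be simple.
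\end{abstract}

\maketitle

Throughout, $S$ is an $n$ dimensional symmetric space of non-compact type, $G=\Isom_0(S)$, and $\b^k_G(S)$ is the dimension of the space of $G$-invariant $k$-forms on $S$. Cohomology has real coefficients unless others are named, and $[a,b]$ denotes an interval of integers.

\begin{theorem}\label{main}
Let $\L<G$ be any torsion-free arithmetic lattice. Suppose that some class in $H^k(S/\L)$ is not represented by a $G$-invariant form, as is the case if $\b^k(S/\L)>\b^k_G(S)$. Then there are finite index subgroups $\L_i<\L$ with $\b^k(S/\L_i)\ge i$.
\end{theorem}

\begin{proof}
When there are cusps, the commensurator can fix classes which are not represented by invariant forms. This already happens for Hilbert modular surfaces. Translating such a class produces nothing new. We will locate the degrees in which these classes can occur, and find other sources of cohomology in exactly those degrees.

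\step{Step 1: Reductions and notation.}
Assume that $\b^k$ is bounded on the finite index subgroups of $\L$. We must show that every class is represented by an invariant form. Pullback to a finite cover is injective, so we may pass to finite index subgroups, and the assumption says that the direct limit of their $H^k$ is finite dimensional. By the K\"unneth formula for these limits, we may assume that $\L$ is irreducible. If $\L$ is uniform, the proof in \cite{A1} applies. It uses simplicity of $G$ only to see that a lattice normally generates $G$, and this follows in general from Borel density.

So we may assume that $\L$ is an arithmetic subgroup of $\bG=R_{F/\QQ}\bG'$, where $F$ is a number field and $\bG'$ is simply connected and absolutely almost simple, of $F$-rank $r\ge1$. Let $F$ have $r_1$ real and $r_2$ complex places, and put $\delta=[F:\QQ]$ and $u=r_1+r_2-1$. Groups over number fields are regarded as $\QQ$-groups by restriction of scalars.

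The group $\bG(\QQ)$ is simple modulo its center, by the solution of the Kneser--Tits problem over number fields \cite{G}. It acts on the direct limit of $H^k(\G)$ over all arithmetic subgroups $\G$, and on the limit over congruence subgroups. If either limit is finite dimensional, then some $\G$ acts trivially on it, and hence so does $\bG(\QQ)$.

For a connected reductive $\QQ$-group $H$, let $X(H)$ be the symmetric space of $H(\RR)$ modulo the $\QQ$-split center, and let $r(H)$ be the semisimple $\QQ$-rank. Its arithmetic subgroups have virtual cohomological dimension $\cd(H)=\dim X(H)-r(H)$ \cite{BS}. Let $\tilde H$ be the product of the simply connected cover of the derived group with the maximal anisotropic central torus, and put
\[
E(H)=\{e : H^{\cd(H)-e}(\G)\neq0 \text{ for some congruence subgroup } \G<\tilde H(\QQ)\}.
\]
Let $E^\infty(H)$ be the set of $e$ for which these dimensions are unbounded. We have $\cd(H)\in E(H)$ and $E(H\times H')=E(H)+E(H')$. We write $\TT^a$ for a torus with $\dim X(\TT^a)=a$, so that $E(\TT^a)=[0,a]$.

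Let $\D$ be the set of simple $\QQ$-roots of $H$. For $I\subset\D$, let $P_I$ be the standard parabolic subgroup and $L_I$ its Levi subgroup. The spaces $X_I=X(L_I)$ are nested totally geodesic submanifolds through a base point $o$. Let $A_I=A(L_I)$ be the algebra of $L_I(\RR)^0$-invariant forms on $X_I$, which is the cohomology of the compact dual. Call a form in $A_I$ \emph{interior} if it restricts to zero on $X_{I'}$ for all $I'\subsetneq I$. Alternating sums of restrictions define a complex
\[
C(H),\qquad C^{s,d}(H)=\bigoplus_{|\D-I|=s}A_I^d,
\]
whose differential raises $s$ by one and preserves $d$.

\step{Step 2: Classes fixed by the commensurator.}
The next claim is essentially due to Franke \cite{F}. We derive the form we need from a theorem of Zucker.

\begin{claim}\label{franke}
{\rm(a)} If $A(H)$ contains a non-zero interior form of degree $d$, then $d-r(H)\in E(H)$.

{\rm(b)} Suppose that $\bG(\QQ)$ acts trivially on $\varinjlim H^k(\G)$, and that $H^{s,n-k-s}(C(\bG))=0$ for all $s\ge1$. Then for neat $\G$, every class in $H^k(\G\backslash S)$ is represented by an invariant form.
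\end{claim}

For anisotropic groups (a) is Hodge theory, so by the K\"unneth formula it suffices to treat $H=\bG$. Let $Y=\G\backslash S$, and let $\hat Y$ be its reductive Borel--Serre compactification. It has a stratum $Y_P$ for each $\G$-conjugacy class of $\QQ$-parabolic subgroups $P$, and the closure of $Y_P$ is its own compactification $\hat Y_P$. Let $\hat Y_I$ be the disjoint union of the $\hat Y_P$ of type $I$.

For large finite $p$, the sheaves $\mathcal L$ on $\hat Y$ of forms $\phi$ with $\phi$ and $d\phi$ locally $L^p$ are a fine resolution of $\RR$ \cite[\S3.1]{Z}. The same holds on $\hat Y_P$, since a compact flat factor does not affect this local statement. By Mayer--Vietoris, the total complex of $\bigoplus_I\mathcal L(\hat Y_I)$ computes $H_c^*(Y)$. This gives a spectral sequence, with an action of the Hecke operators,
\[
\mathcal E_1^{s,d}=\bigoplus_{|\D-I|=s}H^d(\hat Y_I)\ \Longrightarrow\ H_c^{s+d}(Y).
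\]

Let $A_I'\subset A_I$ consist of the forms invariant under all of $L_I(\RR)$. These make up a direct summand $C'$ of $C(\bG)$, namely the invariants of the stabilizer of $o$ in $L_\emptyset(\RR)$. For $\a\in\D$, define a height function on $S$ by letting $h_\a(xo)$ be the logarithm of the modulus character of $P_{\D-\a}(\RR)$ at $x$. Consider the complex of forms
\[
\Omega_I=\RR[h_\a:\a\notin I]\otimes\Omega(S)^{P_I(\RR)} .
\]
The second factor is a relative Lie algebra complex, graded by the weights of the split center of $L_I$. The part of non-zero weight is acyclic by Cartan's homotopy formula. The part of weight zero is $A_I'\otimes\bigwedge(dh_\a:\a\notin I)$, and adjoining the $h_\a$ cancels the exterior algebra. So pullback along $S\to X_I$ is a quasi-isomorphism $A_I'\to\Omega_I$. Its left inverse, restriction to $X_I$, is compatible with the inclusions $\Omega_I\subset\Omega_{I'}$ for $I'\subset I$. Thus the total complex of the $\Omega_I$ is quasi-isomorphic to $C'$.

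Choose height functions $\G$-equivariantly for all maximal $\QQ$-parabolic subgroups. Substituting them for the $h_\a$ turns an element of $\Omega_I$ into a form near $\hat Y_I$. This form is $L^p$, since it grows polynomially in the heights while the volume decays exponentially. We obtain compatible maps $\Omega_I\to\mathcal L(\hat Y_I)$. Pullback from $Y_P$ preserves the local $L^p$ condition, because the fibers in a Siegel set have bounded volume, so it is a map between resolutions of $\RR$ on $\hat Y_P$. Hence the induced map $A_I'\to H^*(\hat Y_P)$ sends a form $a$ to its own $L^p$ class. This class is non-zero if $a\neq0$: pair with $*a$, and use Stokes' theorem for $L^1$ forms on a complete manifold. Thus $C'$ is a subcomplex of $\mathcal E_1$.

An interior form $0\ne a\in A^d_\D$ is a cocycle of $C'$, as $\bG(\RR)$ is connected. It therefore gives a class in $H^d_c(Y)$ with non-zero image in $H^d(\hat Y)$. Poincar\'e duality gives (a).

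For (b), normalize each Hecke operator to be an average of translates. Let $\Theta$ be a convex combination of all of them, with every coefficient positive. A form on the strata of type $I$ is a $\G$-equivariant family $\w=(\w_P)$, indexed by the $\QQ$-parabolic subgroups of type $I$. Give it the norm $\max_P\|\w_P\|_p$, with all volumes normalized to be $1$. Then $\Theta$ is a contraction of the reflexive space of closed $L^p$ forms. By the mean ergodic theorem, the Ces\`aro means of $\Theta^m\w$ converge to a fixed vector.

If $\Theta\w=\w$ and $\|\w_P\|_p$ is maximal, then strict convexity of $L^p$ forces $(g_*\w)_P=\w_P$ for all $g\in\bG(\QQ)$. So $\w$ is $\bG(\QQ)$-invariant. Since $P(\QQ)$ is dense in $P(\RR)$, it comes from $A_I'$. The exact forms are a closed subspace, as the cohomology is finite dimensional, and it follows that $\Theta-1$ is invertible on $\mathcal E_1/C'$.

Therefore $\Theta-1$ is invertible on $\mathcal E_2^{s,d}$, and on $\mathcal E_\infty^{s,d}$, whenever $H^{s,d}(C')=0$. But by hypothesis and duality, every Hecke operator is the identity on $H_c^{n-k}(Y)$. So $\mathcal E_\infty^{s,n-k-s}=0$ for $s\ge1$, and $H_c^{n-k}(Y)$ embeds in $A_\D\subset H^*(\hat Y)$. A non-zero class with image $a$ pairs non-trivially with $*a$. Thus the invariant $k$-forms have zero annihilator in $H^{n-k}_c(Y)$, which proves (b).

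\step{Step 3: Classes from Levi subgroups.}
We adapt the intersection argument of Ash and Borel \cite{AB}.

\begin{claim}\label{levi}
If $P=LN$ is a proper $\QQ$-parabolic subgroup of $\bG$, then $E(L)\subset E^\infty(\bG)$.
\end{claim}

Let $e\in E(L)$ and $b=\cd(L)-e$. Since $\cd(\bG)=\cd(L)+\dim N$, the degree in question is $b+\dim N$. Define principal congruence subgroups of $\bG(\QQ)$ by a faithful representation and a lattice which is graded by the weights of the split center of $L$. Such a subgroup $\G$ satisfies $\G_P=\G_N\rtimes\G_L$, where subscripts denote intersections. The derived group of $L$ is simply connected, and arithmetic subgroups of tori are congruence subgroups by Chevalley's theorem. So we may choose $\G$ neat with $H^b(\G_L)\ne0$.

Put $W=L(\RR)o$, so that $S=N(\RR)\times W$. Choose a cycle $z$ and a cohomology class $\xi$ of degree $b$ on $\G_L\backslash W$ with $\langle\xi,z\rangle\neq0$. The preimage $Z$ of $z$ in $\G_P\backslash S$ is a compact cycle. The map $\G_L\backslash W\to\G\backslash S$ is a proper co-oriented immersion \cite{AB}, so only finitely many double cosets $\G_P\gamma_i\G_L$ give translates of $W$ which meet $Z$.

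The group $P$ is the stabilizer of the line through an integral vector $x$ in a rational representation, and $\G_P$ fixes $x$. Choose an integer $M$ dividing none of the non-zero vectors $\gamma_ix-x$, and a principal congruence subgroup $\G'<\G$ acting trivially modulo $M$. If $\G'$ meets $\G_P\gamma_i\G_L$, then $\gamma_ix\equiv x$ modulo $M$, so $\gamma_i\in P$. Thus the preimage $Z'$ of $Z$ in $\G'_P\backslash S$ meets no $\G'$-translate of $W$ other than the image of $W$ itself. The Gysin image $\xi'\in H^{b+\dim N}(\G'\backslash S)$ of $\xi$ therefore satisfies
\[
\langle\xi',Z'\rangle=\pm[\G_L:\G_L']\,\langle\xi,z\rangle\ne0 .
\]
So the average of $\xi'$ along the nilmanifold fibers is a non-zero class in $H^b(\G'_L)$. A rational element in the identity component of the real split center of $L$ multiplies this average by a modulus, which we may take to be different from $1$. Hence $\xi'$ is not fixed by $\bG(\QQ)$, and Step 1 gives the claim.

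Applying the claim to the simple factors, we get $E(L)\subset E(H)$ for every Levi subgroup $L$ of any reductive $H$. In particular $0\in E(H)$, since the arithmetic quotients of $X_\emptyset$ are compact.

\step{Step 4: Two ways to fill an interval.}
Suppose that $\bG'$ is of inner type, and that $L'$ is a proper Levi $F$-subgroup whose absolute Weyl group acts on its roots with an element $-1$. Let $N'$ be a corresponding unipotent radical, and put
\[
c=\tfrac12\big(\dim N'-\#\{\text{positive absolute roots orthogonal to all roots of }L'\}\big).
\]

\begin{claim}\label{eis}
{\rm(a)} If $\bG'$ is split and $L'$ has type $A_1^m$ with $m>0$, then $E^\infty(\bG)\supset[0,\delta c+ur]$.

{\rm(b)} Suppose that $F$ is totally real, that $L'$ is minimal, and that its derived group has a compact Cartan subgroup at each real place. Let $2\eta$ be the dimension of the symmetric space of this derived group. Then $E^\infty(\bG)\supset[\eta,\eta+\delta c+ur]$.
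\end{claim}

We use the Eisenstein classes of Harder and Schwermer \cite{S}. Let $P=LN$ be a proper $\QQ$-parabolic subgroup, and let $\mathfrak a$ be the Lie algebra of the split center of $L$. By Kostant's theorem, the constituents $V$ of $H^*(\mathfrak n;\CC)$ have highest weights $-\mu-\rho$, where $-\mu$ runs over the $L$-dominant Weyl translates of $\rho$. The degree $q$ of $V$ is the number of roots $\b$ of $\mathfrak n$ with $\langle\mu,\b\rangle>0$. Suppose that $\mu|_{\mathfrak a}$ is in the closed positive chamber, and that a cuspidal representation $\pi$ of $L$ has cohomology in degree $b$ with coefficients $V$. We first show that $\b^{q+b}$ is unbounded on congruence subgroups.

Choose a rational character $\lambda$ of $L$ with trivial stabilizer in the finite group $N_{\bG}(L)(\QQ)/L(\QQ)$. Twist $\pi$ by $\chi\circ\lambda$, where $\chi$ is a Dirichlet character of large prime order. This does not change $\pi_\infty$, and the conjugates of $\pi$ now have distinct characters on the split center. A rank one global intertwining operator on cusp forms is holomorphic in the closed right half plane, unless its Weyl element preserves both the Levi subgroup and the representation \cite[IV.1.11, IV.3.12]{MW}. By factoring into rank one operators, all constant terms are holomorphic at $\mu|_{\mathfrak a}$, and hence so are the Eisenstein series attached to $\pi$.

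The Eisenstein series of the given class, evaluated at $\mu|_{\mathfrak a}$, is then a closed $(q+b)$-form. Its restriction to the boundary face of $P$ is cohomologous to its constant term \cite{S}. The summands of the constant term have distinct central characters, and one of them is the given class, so the restriction is non-zero. As $\chi$ varies, infinitely many central characters occur, so these classes span an infinite dimensional space.

Now consider the absolute roots of $\bG'$. Let $\b\mapsto\bar\b$ be the involution which is $-1$ on the span of the roots of $L'$ and $+1$ on its orthogonal complement. There are $c$ quadruples $\{\pm\b,\pm\bar\b\}$ with $\bar\b\neq\pm\b$. For regular $\mu$, let $i(\mu)$ count those with $\langle\mu,\b\rangle\langle\mu,\bar\b\rangle<0$. This number is $0$ near a generic point of the $+1$ eigenspace, and $c$ near a generic point of the $-1$ eigenspace. It changes by at most one across a wall. So it takes every value $i\in[0,c]$ on the Weyl orbit of $\rho$.

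Given $\mu$, choose a parabolic subgroup with Levi subgroup $L'$ such that $\langle\mu,\b+\bar\b\rangle\ge0$ for all roots $\b$ of its nilradical. Exactly $i(\mu)$ of these roots are negative on $\mu$. After moving $\mu$ by the Weyl group of $L'$, we get a Kostant constituent in degree $\dim N'-i$ which satisfies the positivity condition. Use this constituent at every embedding of $F$. The tensor product $V$ has degree $q=\delta(\dim N'-i)$. The center of $L'$ acts on $V$ through a norm, so its neat arithmetic subgroups act trivially.

In case (a), the coefficients on each factor $\SL_2$ have parallel weight. Cusp forms of any parallel weight at least $2$ exist: take a suitable algebraic Hecke character of an imaginary quadratic field $k_0\not\subset F$, compose with the norm from $k_0F$, and induce to $F$. They have cohomology in all degrees from $r_1+r_2$ to $r_1+2r_2$. Including the cohomology of the central torus $\TT^{u(r-m)}$, we obtain
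\[
\delta i+mu+[0,\,mr_2+u(r-m)]\subset E^\infty(\bG),\qquad 0\le i\le c .
\]
These intervals leave no gaps, since $r_2+u=\delta-1$. Also $[0,ur]=E(L_\emptyset)\subset E^\infty(\bG)$, and (a) follows. In case (b), the limit multiplicity formula \cite{DW} gives cohomology in degree $\eta$, with any coefficients, for deep congruence subgroups of the derived group. We obtain the intervals $\delta i+\eta+[0,ur]$, and $ur\ge\delta-1$. This proves the claim.

\smallskip
Before the second construction, we recall the invariant forms for $\GL_a(D)$, where $D$ is a division algebra of degree $\ell$ over a number field. (We use \cite{MT} for the cohomology of compact symmetric spaces.) At each infinite place they are generated by independent primitive classes $x_{2i-1}$ of degree $2i-1$, where $i\le a\ell$, and $i$ is odd if the place is real. At a real place which splits $D$ there is also, if $a\ell$ is even, an Euler class of degree $a\ell$ and square zero. On a block diagonal subgroup, a primitive class restricts to the sum of the corresponding classes of the blocks, and the Euler class to their product. Here a class which does not exist is read as zero. Dividing by the split center removes one generator of degree one.

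Say that a set of integers \emph{has gaps at most $g$} if consecutive elements differ by at most $g$. Put $g(F)=3$, $5$ or $6$ according as $F$ is totally complex, totally real, or neither.

\begin{claim}\label{fill}
Let $F\ne\QQ$. Suppose that $\bG'$ has a Levi subgroup with one dimensional center and derived group $\SL_2\times H$, where $E(H)$ has gaps at most $g(F)$. Then $E^\infty(\bG)\supset[0,\cd(H)+2u]$. The condition on gaps holds if $H$ is a product of groups $\SL_a(D)$ over extensions of $F$, each with $\ell=2$ or $a\ell=3$.
\end{claim}

By Claim \ref{levi}, the first statement follows from
\begin{equation}\label{sl2}
E(R_{F/\QQ}\SL_2\times\TT^u)\supset[0,\max(2u,\,g(F)-1)].
\end{equation}
The minimal Levi subgroup gives $[0,2u]$, which leaves three cases. For imaginary quadratic $F$ we have $E(\SL_2)=[0,2]$, since a cusped hyperbolic 3-manifold has $\b^1>0$. For real quadratic $F$ we have $E(\SL_2)\supset\{0,1,3\}$ and $u=1$. If $F$ has both real and complex places, their volume forms give interior forms of degrees $2$, $3$ and $5$, so $E(\SL_2)\supset\{0,1,2,4\}$, and $u\ge1$. This proves \eqref{sl2}.

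For the second statement, we show that $E(\SL_a(D))$ has gaps at most $5$, and at most $3$ if all places are complex. The degrees of monomials in the generators listed above, with those of degree one omitted, obey these bounds. They still do if we also omit the highest primitive generator $x$ at one place. If $a=1$, all forms are interior, and Claim \ref{franke}(a) applies. If $a>1$, choose that place to be real if possible. All multiples of $x$ are interior, so the bounds hold from $\deg x-a+1$ up to $\cd(\SL_a(D))$. For $\SL_3$ over a field this starting value is $3$. For $\ell=2$ it is $3a-2$ at a real place and $3a$ at a complex place. The Levi factors $\SL_b(D)$, $b<a$, supply the earlier values $0,4,7,\dots$ or $0,3,6,\dots$ respectively. This proves the claim.

\smallskip
We can now say what remains to be shown:
\begin{equation}\label{key}
\text{if } H^{s,d}(C(\bG))\ne0,\ s\ge1, \text{ and } e=s+d-r\ge0, \text{ then } e\in E^\infty(\bG).
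\end{equation}
Indeed, we may assume that $k\le\cd(\bG)=n-r$, and our hypothesis gives $n-r-k\notin E^\infty(\bG)$. So \eqref{key}, Step 1 and Claim \ref{franke}(b) imply the theorem.

Call $H$ \emph{tame} if every cohomology class of $C(H)$ has a representative whose components are all interior. Groups of rank one and products of tame groups are tame, and tameness is not affected by isogenies or central tori. A non-zero interior form in $A_I^d$ with $|I|=r-s$ gives $e\in E(L_I)$. So tame groups satisfy \eqref{key}, by Claim \ref{levi}.

\step{Step 5: Classical groups.}
Up to isogeny and a central torus, a classical $\bG'$ is a group $G_r$ of one of two kinds: $\GL_{r+1}(D)$, or the identity component of the isometry group of a hermitian or skew-hermitian form of Witt index $r$ over $D$. Here $D$ may be a field with trivial involution. Call $G_r$ \emph{hyperbolic orthogonal} if it is of orthogonal type and the form has no anisotropic part. We show by induction on $r$ that all other $G_r$ are tame. For hyperbolic orthogonal groups we prove \eqref{key} directly, without the assumption $e\ge0$.

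Put $B_a=A(\GL_a(D))$. Sorting Levi subgroups by their first block gives
\[
C(G_r)=A(G_r)\oplus\bigoplus_{a=1}^r B_a\otimes C(G_{r-a})[-1],
\]
where $[-1]$ raises $s$ by one. For the split group $\SO_{2r}$ we may assume $r\ge4$, the smaller cases being of type $A$. In that case the formula is to be read with $C(G_1)=B_1[-1]$ and $C(G_0)=\RR^2$, to account for the fork in the Dynkin diagram.

Write $B_a=\bigoplus_\tau B_a^\tau$, where $\tau$ is the set of real places of the center of $D$ at which a monomial contains the Euler class. Let $t$ be the least $a$ with $B_a^\tau\neq0$. Thus $t=2$ if $\tau\neq\emptyset$ and $\ell$ is odd, and $t=1$ otherwise. Let $\varepsilon\in B_t^\tau$ be the product of the Euler classes. All of $B_t^\tau$ is interior, and $B_t^\tau=\RR\varepsilon\oplus J_t$, where $J_t$ is the part of higher degree. For $a>t$, restriction followed by projection gives a surjection
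\[
B_a^\tau\longrightarrow\varepsilon\otimes B_{a-t}^\tau .
\]
Its kernel $J_a$ is spanned by the monomials containing some $x_{2i-1}$ with $i>(a-t)\ell$. These are interior, since $B_a^\tau$ restricts non-trivially only to blocks of size divisible by $t$.

At an infinite place, the invariant forms of $G_r$ have the following generators.
\begin{itemize}
\item For general linear groups, those listed in Step 4.
\item For $\mathrm U(p,q)$, $\Sp(p,q)$, $\Sp_{2m}(\RR)$ and $\SO^*(2m)$, the Chern or Pontryagin classes of the tautological bundles.
\item For $\Sp_{2m}(\CC)$ and $\SO_m(\CC)$, the classes $x_{4i-1}$. For $\SO_{2l}(\CC)$ there is also a class $f$ of degree $2l-1$.
\item For $\SO(p,q)$, the Pontryagin classes, and the Euler classes of the tautological bundles of even rank. A product of two Euler classes is zero or a Pontryagin class. If $p$ and $q$ are odd, there is also a class $f$ of degree $p+q-1$.
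\end{itemize}
In both cases $f$ is the transgression of the Pfaffian. Grade $A(G_r)$ by letting the type $\tau$ of a monomial be the set of places of the center of $D$ lying over the places where it contains an Euler class. Restriction takes $A(G_r)^\tau$ into $B_a^\tau\otimes A(G_{r-a})$. So $C(G_r)$ is a direct sum of subcomplexes $C^\tau(G_r)$, according to the type of the first block.

Fix $\tau$. If $r<t$, then $C^\tau(G_r)$ lies in $s=0$, where every cocycle is interior. Otherwise consider the subcomplex
\[
C_0=\bigoplus_{a\ge t}J_a\otimes C(G_{r-a})[-1]\ \oplus\ \bigoplus_{\tau'\ne\tau}\varepsilon\otimes C^{\tau'}(G_{r-t})[-1].
\]
Its first tensor factors are interior, so the differential acts only on the second factors. If the smaller groups are tame, the classes of $C_0$ therefore have interior representatives. In the hyperbolic orthogonal case, induction and Claim \ref{franke}(a) show instead that for a class of $C_0$ the number $e$ lies in $E(\GL_a(D))+E(G_{r-a})$ for some $a$. It thus lies in $E^\infty(G_r)$, by Claim \ref{levi}.

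The quotient $C^\tau(G_r)/C_0$ is, up to a shift, the cone of the map
\[
A(G_r)^\tau\oplus\bigoplus_{a>t}(B_a^\tau/J_a)\otimes C(G_{r-a})[-1]\ \longrightarrow\ \varepsilon\otimes C^\tau(G_{r-t})
\]
which splits off a block of size $t$. This map is bijective for $s\geq1$. So the quotient has the cohomology of the two term complex
\[
\phi:A(G_r)^\tau\longrightarrow\varepsilon\otimes A(G_{r-t})^\tau,
\]
placed in $s=0,1$. It remains to account for the cokernel of $\phi$. If $y$ is interior, then $\varepsilon\otimes y$ is itself an interior cocycle of $C^\tau(G_r)$, so we may work modulo such elements. In particular we may assume $r>t$.

Each generator for $G_{r-t}$, other than $f$ and the Euler classes, is the restriction of the corresponding generator for $G_r$. Euler classes are multiplicative. Hence the image of $\phi$ contains $\varepsilon\otimes y$ for every monomial $y$ of type $\tau$ which involves no class $f$. On a maximal Levi subgroup $\GL_b(D)\times G_{r-t-b}$ with non-trivial second factor, the Pfaffian is a product of two invariant polynomials of positive degree, so $f$ restricts to zero. Thus the remaining monomials are interior, unless $G_r$ is hyperbolic orthogonal. This proves tameness in all other cases.

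In the hyperbolic orthogonal case we are left with $s=1$ and $d=\deg(\varepsilon\otimes y)$, where $y$ involves $f$ and is non-zero on a Levi subgroup $\GL_{r-t}(D)$. Then
\[
0\le e=d+1-r<\cd\big(\GL_t(D)\times\GL_{r-t}(D)\big),
\]
where the first inequality follows from $\deg f\ge2(r-t)-1$. If $D=F$, the right side is at most $\delta\binom{r-1}2+ur$. Apply Claim \ref{eis}(a) to $\GL_2^m\times\GL_1^{r-2m}$ with $m=\lfloor r/2\rfloor$, for which $c=\binom r2-m\ge\binom{r-1}2$. If $D$ is a quaternion algebra, then $t=1$, and $f$ occurs only at complex places, so $F\ne\QQ$. The group $G_1$ is isogenous to $\SL_2\times\SL_1(D)$. So Claim \ref{fill} applies with $H=\SL_{r-1}(D)\times\SL_1(D)$, and the right side above equals $\cd(H)+2u$. This proves \eqref{key} for classical groups.

\step{Step 6: Exceptional groups.}
We may assume $r\ge2$. Let $\nu$ be the maximum of $\cd(L_I)$ over $|I|=r-2$. Suppose first that $e\ge\nu$ in \eqref{key}. If $s\ge2$, a non-zero component in $A_I^d$ gives $e=d-|I|\le\cd(L_I)\le\nu$, so $e=\cd(L_I)\in E(L_I)$. If $s=1$, then $d>\dim X_I$ whenever $|I|=r-2$, so all components are interior. It therefore suffices to show that $[0,\nu-1]\subset E^\infty(\bG)$.

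We go through the exceptional indices of rank at least two which occur over number fields \cite{T}. In a few cases of rank two we argue instead with a $1$-cocycle $(a_1,a_2)$. Let $a_\emptyset$ be the common restriction of its components to $X_\emptyset$. If $a_\emptyset$ extends to an element of $A_\D$, then subtracting a coboundary makes the cocycle interior. Cocycles with $s=r=2$ are always interior.

\smallskip
\emph{(i) Split groups, and quasi-split triality forms of $D_4$.} For $G_2$ and $D_4$, the group $L_\emptyset$ is a torus and $E(L_\emptyset)=[0,\nu]$. For $F_4,E_6,E_7,E_8$ we have $\nu=\delta\nu'+ur$ with $\nu'=4,12,20,36$. A Levi subgroup of type $A_1^2$ has $\dim N'=22,34,61,118$, and is orthogonal to $2,6,13,30$ positive roots. So $c=10,14,24,44$, and Claim \ref{eis}(a) suffices.

\smallskip
\emph{(ii) The indices ${}^1E_{6,2}^{16}$, ${}^2E_{6,2}^{16''}$, ${}^2E_{6,4}^{2}$ and $E_{7,4}^{9}$.} For an outer form, let $K/F$ be the associated quadratic extension. There is a maximal Levi subgroup with derived group $\SL_2\times H$ and $\nu=\cd(H)+2u$. In the four cases, $H$ is $\SL_1(D)^2$ with $D$ cubic over $F$; $\SL_1(D)$ with $D$ cubic over $K$; $\SL_3$ over $K$; and $\SL_3(D)$ with $D$ quaternion over $F$. Claim \ref{fill} applies unless $F=\QQ$, which we now assume.

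For ${}^2E_{6,4}^2$, use the Levi subgroup isogenous to $\SL_3\times R_{K/\QQ}(\SL_2\times\GL_1)$. We have $E(\SL_3)\supset\{0,1,3\}$, these being the values of $\cd$ on its Levi subgroups. With \eqref{sl2} for $K$, this gives $[0,5]$ if $K$ is imaginary, when $\nu=6$. It gives $[0,7]$ if $K$ is real, when $\nu=8$.

For $E_{7,4}^9$, the space $X_\emptyset$ is a point or a product of three hyperbolic planes. So $E(L_\emptyset)=[0,2\eta]$ with $\eta\le3$, and $\nu=2\eta+12$. Claim \ref{eis}(b), with $c=24$, gives the rest.

For the two indices of rank two, one component of a $1$-cocycle belongs to a Levi subgroup of type $A_5$. If $K$ is imaginary, its real form is $\SU(3,3)$. The Chern classes vanish on $X_\emptyset=\SL_3(\CC)/\SU(3)$, so $a_\emptyset$ is constant, and $\bG$ is tame. In the remaining cases its real form is $\SL_6(\RR)$, and $X_\emptyset=(\SL_3(\RR)/\SO(3))^2$. Then $A_\emptyset$ lies in degrees $0,5,10$, and $\SL_6(\RR)$ has no invariant form of degree $10$. Only $d=5$, $e=4$ is left. Since $\cd(H)=10$, it suffices to find a congruence subgroup of $H$ with $\b^6>0$.

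Take a classical newform of weight two and squarefree level, divisible by every prime below a place where $D$ ramifies. Base change it to the center of $D$, which is $\QQ$ or real quadratic. Its adjoint lift to $\GL_3$ is cuspidal, with trivial central character \cite{GJ}. It is Steinberg at the places where $D$ ramifies, so it transfers to $D^\times$ \cite{Ba}. At each real place it has cohomology with trivial coefficients in degrees $2$ and $3$. Matsushima's formula gives the required class in degree $3+3$.

\smallskip
In the five remaining indices the branch node of the Dynkin diagram is not distinguished. It is distinguished over every $p$-adic field, and over $\CC$. An orbit of nodes is distinguished over $F$ if it is so over every completion \cite{H}. Hence there is a real place $v_0$ at which the branch node is not distinguished.

\smallskip
\emph{(iii) The indices $E_{7,3}^{28}$ and $E_{8,4}^{28}$.} The anisotropic kernel has type $D_4$. It is compact at $v_0$, and compact or split at every real place. We have $\nu=\dim X_\emptyset+\delta\nu'$ with $\nu'=8,24$, and the minimal Levi subgroup has $c=24,48$.

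Suppose that $F$ is totally real. Then $\eta\le8\delta$, so Claim \ref{eis}(b) gives $[\eta,\nu]$. If $\eta>0$, then $F\ne\QQ$, so $ur\ge3$. Since $\Spin(4,4)$ has invariant forms in degrees $0,4,8,12,16$, we get $[0,\eta]\subset E(L_\emptyset)$.

Suppose that $F$ has a complex place, so that $g(F)=6$. There is a maximal Levi subgroup with derived group $\SL_2\times H$, where $H$ has type $D_5$ or $E_6$, and $\nu=\cd(H)+2u$. At a complex place the kernel has exterior generators of degrees $3,7,7,11$, so $E(H)$ has gaps at most $4$ up to $28$. The volume form of $H$ at $v_0$ has degree $9$ or $26$, and is interior. It gives the element $8$ or $24$ of $E(H)$. Multiply it by monomials in the generators at one complex place, which have degrees $3,7,9,11,15$ or $3,9,11,15,17,23$, and in the volume forms at the remaining places. These products reach $\cd(H)$ with gaps at most $6$. So Claim \ref{fill} applies.

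\smallskip
\emph{(iv) The indices $E_{7,2}^{31}$ and ${}^2E_{6,2}^{16'}$.} We show that $E(L_\emptyset)=[0,\nu]$. If $F=\QQ$, then $X_\emptyset$ is a hyperbolic plane or a point, and this is clear. Otherwise $u\ge1$, and we check that $A_\emptyset$ is non-zero in every degree up to $\nu$.

For $E_7$ the kernel has type $D_4A_1$. The flat factor and the hyperbolic plane at $v_0$ give an interval of degrees containing $[0,4]$. The other non-compact factors are $\Spin(4,4)$, $\Spin(6,2)$, $\Spin_8(\CC)$, or of type $A_1$, and their degrees have gaps at most $4$.

For $E_6$ the kernel has type $A_3$. The flat factor has dimension $2u+j$, where $j$ is the number of infinite places which split in $K$. At these $j$ places the kernel is $\SL_4(\RR)$ or $\SL_4(\CC)$, with gaps at most $4$. At the others it is $\SU(p,q)$, with gaps at most $2$. The flat factor fills these gaps, whether or not $j=0$.

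\smallskip
\emph{(v) The index ${}^1E_{6,2}^{28}$.} We show that $\bG$ is tame. The kernel has type $D_4$, and both maximal Levi subgroups have type $D_5$. The images of their invariant forms in $A_\emptyset$ are tensor products over the flat factor and the infinite places, so we may intersect them factor by factor. We must show that the intersection extends to $A_\D$. On the flat factor it consists of constants, because the characters of the two Levi subgroups are independent. At a place where the kernel is compact there is nothing to prove.

At a complex place the two images are $\bigwedge(x_3,x_7,x_{11})$ and $\bigwedge(x_3,x_7',x_{11})$, where $x_7$ and $x_7'$ are related by triality and are independent. The intersection is $\bigwedge(x_3,x_{11})$. These two generators are fixed by triality. They extend to $E_6$, because the $27$ dimensional representation restricts to the sum of the three $8$ dimensional representations and a trivial one.

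At a real place where the group is split, the maximal compact subgroups are locally $\Sp(1)^4\subset\Sp(2)^2\subset\Sp(4)$. The two Levi subgroups correspond to different pairings of the four factors. Each image consists of the classes of polynomials in the four second Chern classes which are symmetric in both pairs. The group $S_4$ acts through the normalizer of $\Sp(1)^4$, which normalizes the kernel, and the transpositions of two different pairings generate $S_4$. So a class in both images is $S_4$-invariant. By averaging, it is represented by a symmetric polynomial, that is, by a characteristic class of $\Sp(4)$. It therefore extends.

This proves \eqref{key} in all cases, and with it the theorem.
\end{proof}

\begin{theorem}
Let $M=S/\L$, where $\L<G$ is an irreducible torsion-free lattice. If $S$ is real hyperbolic of dimension at least $4$, or complex hyperbolic of complex dimension at least $2$, assume that $\L$ is arithmetic. If $\b^k(M)>\b^k_G(S)$, then $M$ has infinite virtual $k$th betti number.
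\end{theorem}

\begin{proof}
By the arithmeticity theorems of Margulis, Corlette, and Gromov and Schoen, Theorem \ref{main} applies unless $M$ is a hyperbolic surface or 3-manifold. The hypothesis forces $0<k<n$. The case of surfaces is clear. For 3-manifolds, $\b^1$ is unbounded in finite covers, by \cite{A2} if $M$ is closed, and otherwise because the number of cusps is unbounded. Finally, $\b^2\ge\b^1-1$.
\end{proof}

{\bf Remark:} For uniform lattices in simple groups, Theorem \ref{main} is due to Agol \cite{A1} and Venkataramana \cite{V}. It had been proved by Borel \cite{B} for congruence lattices, and by Cooper, Long and Reid \cite{CLR} for hyperbolic 3-manifolds. The extensions to non-uniform lattices and to general arithmetic groups are both proposed at the end of \cite{A1}. For non-uniform lattices, the closest earlier result is Franke's description \cite{F} of the summand of the cohomology with trivial Hecke eigenvalues; see also \cite{SV}. Bader and Sauer \cite{BaS} show that for irreducible lattices all classes of degree below the real rank are invariant. The new ingredient here is \eqref{key}.

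In the irreducible non-uniform case, the proof of Claim \ref{franke} also computes the virtual betti number when it is finite. It is the dimension of the space of interior invariant $(n-k)$-forms, which may be smaller than $\b^k_G(S)$. We have not been able to remove the arithmeticity assumption for real and complex hyperbolic manifolds. There the commensurator of a non-arithmetic lattice is discrete, and the argument does not apply.

\medskip
{\bf Acknowledgements:} The use of the commensurator in Step 1 follows \cite{A1,V}. The complex $C(H)$ is Franke's. The cycles in Step 3 are modeled on those of Ash and Borel, and Claim \ref{eis} uses the method of Harder and Schwermer.

\end{document}
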